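\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ir}{{\mathsf{Irr}}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\mk}{\mathord{\mathsf{K}}}
\newcommand{\mo}{\mathcal O}
\newcommand{\mb}{\mathbb B}

\begin{document}
\begin{frontmatter}

\title{Diagonal sobriety, complete Boolean algebras and reflective hulls of Scott spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

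\begin{abstract}
We introduce $\Delta$-sober spaces, which lie strictly between sober spaces and well-filtered spaces, and use them to determine how sober the Scott space of a complete lattice has to be. Every complete lattice is $\Delta$-sober in its Scott topology, which strengthens the theorem of Xi and Lawson. Conversely, a core compactly generated $T_0$ space (for instance, a sequential space, a $k$-space or a Scott space) is $\Delta$-sober iff it is a $b$-closed subspace of the Scott space of a complete lattice iff it is a $b$-closed subspace of the Scott space of a complete Boolean algebra. The $\Delta$-sober spaces are characterized by a Hofmann--Mislove theorem and have an explicit reflection. We also prove that the Scott retracts of complete Boolean algebras are exactly the meet-continuous lattices, and we determine the retracts of the regular open algebra of the real line. Finally, the $b$-closed subspaces of Scott spaces of dcpos are shown to be exactly the $d$-spaces.
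\end{abstract}

\end{frontmatter}

\section{Introduction}

The Scott space of a continuous dcpo is sober, and much work has gone into finding out how much of this survives without continuity. Johnstone \cite{Johnstone} found a non-sober dcpo and Isbell \cite{Isbell} a non-sober complete lattice. Non-sober examples are now known among frames \cite{XXZ}, countable distributive complete lattices \cite{MXLZ}, open set lattices of metric spaces \cite{HDW} and complete Boolean algebras \cite{JiXu,XSZ}. In the positive direction, Xi and Lawson \cite{XL} proved that every Lawson compact dcpo, and hence every complete lattice, is well-filtered. Well-filteredness implies sobriety for core compact spaces \cite{LWX} and, by a theorem of Xu, Shen, Xi and Zhao \cite{XSXZ}, for first countable spaces. These results do not say exactly how sober a complete lattice must be. Is well-filteredness all that completeness gives? Do the frame law or Boolean complements give anything more?

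The questions can be made precise. Sobriety, well-filteredness and the property of being a $d$-space all pass to products and to $b$-closed subspaces. The strongest property of this kind shared by a class of Scott spaces is membership in its reflective hull, which consists of the $b$-closed subspaces of their products. For powerset lattices, and so for continuous dcpos, the hull is the class of sober spaces \cite{NW}. In this paper we study the hulls of complete lattices, frames, complete Boolean algebras and arbitrary dcpos.

A nonempty closed set $A$ is irreducible iff its diagonal is dense in $A\times A$. For a dcpo, we ask for density in the \emph{Scott} topology of the square, and call the dcpo $\Delta$-sober if all such $A$ have generic points. The notion extends to all $T_0$ spaces. We show that $\Delta$-sobriety is strictly stronger than well-filteredness and holds in every Lawson compact dcpo. Our main result (Theorem \ref{main}) is the converse: every core compactly generated $\Delta$-sober space is a $b$-closed subspace of the Scott space of a spatial frame, and also of a complete Boolean algebra $\RO(\kappa^\omega)$. So complete lattices, frames and complete Boolean algebras have the same hull, it is smaller than the class of well-filtered spaces, and its core compactly generated members are exactly the $\Delta$-sober ones. Core compactly generated spaces include all first countable spaces, all core compact spaces and all Scott spaces. The restriction to them cannot be dropped (Example \ref{exC}), and we do not obtain an internal description of the other members of the hull.

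The passage to Boolean algebras rests on a second result. Scott \cite{Scott72,Scott76} identified the retracts of powerset lattices as the continuous lattices, and those of $2^{\omega}$ as the countably based ones. We prove that the retracts of complete Boolean algebras are the meet-continuous lattices, and characterize the retracts of each $\RO(\kappa^\omega)$ (Theorem \ref{retract}). In particular, every countable complete lattice is a $b$-closed subspace of the Scott space of $\RO(\mathbb R)$. This accounts for the recent negative answer of Xi, Shen and Zhao \cite{XSZ} to Ern\'e's question on the sobriety of $\RO(\mathbb R)$. In the last section we show that the hull of all dcpos is the class of $d$-spaces, and that of the well-filtered dcpos is the class of well-filtered spaces. All hulls here are taken among $T_0$ spaces; a different problem, the hull of the two-element chain in the category of dcpos, is treated in \cite{HLCK}.

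\section{Preliminary}

In this section, we fix notation and collect some facts on $b$-closed subspaces and irreducible sets. Undefined terms are as in \cite{redbook}.

For a dcpo $P$, the Scott, lower and Lawson topologies are $\sigma(P)$, $\omega(P)$ and $\lambda(P)$, and $\Sigma P=(P,\sigma(P))$. We call $P$ \emph{Lawson compact} if $\lambda(P)$ is compact. Complete lattices are Lawson compact. A \emph{meet-continuous lattice} is a complete lattice in which $x\wedge\bigvee D=\bigvee_{d\in D}(x\wedge d)$ for all directed $D$. Frames, and so complete Boolean algebras, are meet-continuous.

Spaces are $T_0$ and carry the specialization order, so $\cl\{x\}=\da x$. Sets of this form are called \emph{principal}. We write $\mo(X)$, $\mathcal S_c(X)$, $\ir_c(X)$ and $\mk(X)$ for the open sets, the principal closed sets, the irreducible closed sets and the nonempty compact saturated sets of $X$. The space $X$ is \emph{sober} if $\ir_c(X)=\mathcal S_c(X)$. It is a \emph{$d$-space} if the closure of each directed set is principal, that is, if $X$ is a dcpo and $\mo(X)\subseteq\sigma(X)$. It is \emph{well-filtered} if a closed set that meets all members of a filtered family $\mathcal K\subseteq\mk(X)$ also meets $\bigcap\mathcal K$. It is \emph{core compact} if $\mo(X)$ is a continuous lattice. For compact $K\subseteq X$, the family $N(K)=\{U\in\mo(X):K\subseteq U\}$ is Scott open in $\mo(X)$. We put $N(x)=N(\{x\})$.

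A subset $S$ of a space $Y$ is \emph{$b$-closed} if $y\in\cl(S\cap\da y)$ implies $y\in S$ (see \cite{NW}). Note that $y\in\cl(S\cap\da y)$ forces $y=\bigvee(S\cap\da y)$. The phrase ``$X$ is a $b$-closed subspace of $Y$'' is always understood up to homeomorphism.

\begin{lemma}\label{bclosed}
\begin{enumerate}[\rm (1)]
\item A $b$-closed subspace of a $b$-closed subspace is $b$-closed.
\item Upper sets and retracts are $b$-closed subspaces.
\item Let $X$ be $b$-closed in $Y$ and $A$ closed in $X$. If $\cl_YA$ is principal in $Y$, then $A$ is principal in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and the case of upper sets follow from the definition. Let $r:Y\to Y$ be a continuous retraction onto $S$, and let $y\in\cl(S\cap\da y)$. Then $r(y)$ is an upper bound of $S\cap\da y$, so $y\le r(y)$. By continuity, $r(y)\in\cl(S\cap\da y)\subseteq\da y$. Thus $y=r(y)\in S$. For (3), if $\cl_YA=\da y$, then $A\subseteq X\cap\da y$. Hence $y\in X$ and $A=\cl_X\{y\}$.
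\end{proof}

For a class $\mathbf C$ of dcpos containing one that is not an antichain, let $\mathbf H(\mathbf C)$ be the class of $b$-closed subspaces of topological products of spaces $\Sigma P$ with $P\in\mathbf C$. A class of $T_0$ spaces that is closed under homeomorphisms and contains a non-$T_1$ space is reflective iff it is closed under products and $b$-closed subspaces \cite{SXZ}. So $\mathbf H(\mathbf C)$ is the \emph{reflective hull} of these Scott spaces.

\begin{lemma}\label{irrprod}\emph{(\cite[Lemma 2.4]{XSXZ})}
If $A$ is an irreducible subset of a product $\prod_iX_i$ with projections $p_i$, then $\cl A=\prod_i\cl\,p_i(A)$.
\end{lemma}

By Lemma \ref{bclosed}(3) and Lemma \ref{irrprod}, we get the following test.

\begin{corollary}\label{test}
Let $X$ be an irreducible space with no generic point. If $\cl f(X)$ is principal for every $P\in\mathbf C$ and every continuous $f:X\to\Sigma P$, then $X\notin\mathbf H(\mathbf C)$.
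\end{corollary}

\begin{lemma}\label{rudin}\emph{(\cite{HK})}
Let $\mathcal K\subseteq\mk(X)$ be filtered. Every closed set that meets all members of $\mathcal K$ contains a minimal closed set with this property, and such a minimal set is irreducible.
\end{lemma}

\section{$\Delta$-irreducible sets and $\Delta$-sober spaces}

In this section, we introduce $\Delta$-sober spaces, show that Lawson compact dcpos are $\Delta$-sober, and prove a Hofmann--Mislove theorem for these spaces. For $W\subseteq X\times X$ and $A\subseteq X$, let $W[x]=\{y:(x,y)\in W\}$ and $\Delta_A=\{(z,z):z\in A\}$.

\begin{definition}
Let $X$ be a $T_0$ space.
\begin{enumerate}[\rm (1)]
\item A relation $W\subseteq X\times X$ is \emph{$S$-open} if every $W[x]$ is open and the mapping $X\to\Sigma\mo(X)$, $x\mapsto W[x]$, is continuous.
\item A nonempty closed set $A$ is \emph{$\Delta$-irreducible} if every $S$-open relation that meets $A\times A$ meets $\Delta_A$. The family of these sets is denoted by $\ir_\Delta(X)$.
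\item $X$ is \emph{$\Delta$-sober} (or \emph{diagonally sober}) if every $\Delta$-irreducible set is principal.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Sopen}
Let $X$ be a $T_0$ space and $W\subseteq X\times X$.
\begin{enumerate}[\rm (1)]
\item If $W$ is open, then it is $S$-open. If $W$ is $S$-open, then it is sequentially open.
\item If $X$ is first countable or core compact, then $W$ is $S$-open iff it is open.
\item If $X$ is sequential, then $W$ is $S$-open iff it is sequentially open.
\item If $X=\Sigma P$ for a dcpo $P$, then $W$ is $S$-open iff $W\in\sigma(P\times P)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Let $W$ be open and $W[x]\in\mathcal H\in\sigma(\mo(X))$. The set $W[x]$ is the directed union of the open sets $V$ such that $U\times V\subseteq W$ for some $U\in N(x)$. One such $V$ lies in $\mathcal H$, and then $W[x']\in\mathcal H$ for all $x'\in U$.

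Now let $W$ be $S$-open and $(x_n,y_n)\to(x,y)\in W$. For some $m$, the compact set $K=\{y\}\cup\{y_n:n\ge m\}$ lies in $W[x]$. The set $\{x':W[x']\in N(K)\}$ is an open neighborhood of $x$, so $(x_n,y_n)\in W$ for almost all $n$.

(2): The first countable case follows from (1). If $X$ is core compact, $W$ is $S$-open and $(x,y)\in W$, choose an open $V$ with $y\in V\ll W[x]$. Then $\{x':V\ll W[x']\}\times V$ is an open neighborhood of $(x,y)$ inside $W$.

(3): Let $W$ be sequentially open. Then each $W[x]$ is open. Suppose that $x_n\to x$ and $W[x]\in\mathcal H\in\sigma(\mo(X))$. Put $K_m=\{x\}\cup\{x_n:n\ge m\}$ and $G_m=\bigcap_{u\in K_m}W[u]$. Every sequence in $K_m$ has a subsequence converging to a point of $K_m$, so $G_m$ is sequentially open, and hence open. The sets $G_m$ increase to $W[x]$. Therefore some $G_m$ lies in $\mathcal H$, and $W[x_n]\in\mathcal H$ for $n\ge m$. Thus $\{x:W[x]\in\mathcal H\}$ is sequentially open, and hence open.

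(4): Both conditions say that the characteristic function of $W$ is Scott continuous in each variable.
\end{proof}

An $S$-open relation is an upper set, and $U\times V$ is $S$-open for all open $U,V$. Hence
\[\mathcal S_c(X)\subseteq\ir_\Delta(X)\subseteq\ir_c(X).\]
By Proposition \ref{Sopen}(2), the second inclusion is an equality when $X$ is first countable or core compact. By Proposition \ref{Sopen}(4), a nonempty Scott closed subset $A$ of a dcpo $P$ is $\Delta$-irreducible iff $A\times A$ is the closure of $\Delta_A$ in $\Sigma(P\times P)$.

\begin{lemma}\label{image}
\begin{enumerate}[\rm (1)]
\item If an $S$-open relation meets $\cl E\times\cl E$, then it meets $E\times E$.
\item If $f:X\to Y$ is continuous and $A\in\ir_\Delta(X)$, then $\cl f(A)\in\ir_\Delta(Y)$.
\item $\Delta$-sobriety passes to $b$-closed subspaces and to products.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Let $(u,v)\in W$ with $u,v\in\cl E$. The open set $W[u]$ contains some $y\in E$. Then the open neighborhood $\{x:y\in W[x]\}$ of $u$ meets $E$.

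(2): Let $W$ be $S$-open on $Y$ and meet $\cl f(A)\times\cl f(A)$. The relation $(f\times f)^{-1}(W)$ is $S$-open, since $f^{-1}:\mo(Y)\to\mo(X)$ is Scott continuous. By (1) it meets $A\times A$, so it meets $\Delta_A$.

(3): Use (2) with Lemma \ref{bclosed}(3) and with Lemma \ref{irrprod}.
\end{proof}

The next proof uses the common upper bound relation, a familiar device for proving sobriety when $\Sigma(P\times P)=\Sigma P\times\Sigma P$ (see \cite[Section 2]{XuJi}).

\begin{theorem}\label{lawson}
If $P$ is a Lawson compact dcpo, in particular a complete lattice, then $\Sigma P$ is $\Delta$-sober.
\end{theorem}
\begin{proof}
Let $A\in\ir_\Delta(\Sigma P)$ and $R=\{(x,y):\ua x\cap\ua y\cap A\ne\emptyset\}$. This is a lower set. If $D\subseteq R$ is directed, then the sets $\ua x\cap\ua y\cap A$ with $(x,y)\in D$ are nonempty, Lawson closed and filtered. They have a common point, so $\bigvee D\in R$. Thus $R$ is Scott closed. It contains $\Delta_A$, and hence $A\times A$. So $A$ is directed and $A=\da\bigvee A$.
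\end{proof}

For an $S$-open relation $W$ on $X$, let
\[\mathsf O_W=\big\{\Phi\in\sigma(\mo(X)):\{x:W[x]\in\Phi\}\in\Phi\big\}.\]

\begin{lemma}\label{OW}
$\mathsf O_W$ is Scott open in the frame $\sigma(\mo(X))$.
\end{lemma}
\begin{proof}
It is an upper set. Let $\Phi\in\mathsf O_W$ be a directed union $\bigcup_i\Phi_i$. The set $\{x:W[x]\in\Phi\}$ lies in some $\Phi_j$, and it is the directed union of the open sets $\{x:W[x]\in\Phi_i\}$. So one of these lies in $\Phi_j$. If $\Phi_k\supseteq\Phi_i\cup\Phi_j$, then $\Phi_k\in\mathsf O_W$.
\end{proof}

\begin{definition}
A Scott open family $\Phi\subseteq\mo(X)$ with $X\in\Phi$ and $\emptyset\notin\Phi$ is a \emph{$\Delta$-filter} if, for every $S$-open $W$ and every open $V\supseteq\{z:(z,z)\in W\}$, the condition $\Phi\in\mathsf O_W$ implies $V\in\Phi$.
\end{definition}

Taking $W=U\times V$ shows that a $\Delta$-filter is a filter. For $K\in\mk(X)$, we have $N(K)\in\mathsf O_W$ iff $K\times K\subseteq W$, so $N(K)$ is a $\Delta$-filter. By Lemma \ref{OW}, a directed union of $\Delta$-filters is a $\Delta$-filter.

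\begin{theorem}\label{HM}
For a $T_0$ space $X$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $X$ is $\Delta$-sober.
\item Every $\Delta$-filter of $\mo(X)$ equals $N(K)$ for some $K\in\mk(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): Let $\Phi$ be a $\Delta$-filter, $K=\bigcap\Phi$ and $U\in\mo(X)\setminus\Phi$. By Zorn's Lemma there is a maximal open set $V\supseteq U$ outside $\Phi$. We claim that the nonempty set $A=X\setminus V$ is $\Delta$-irreducible.

Let $W$ be $S$-open and miss $\Delta_A$, and put $W'=W\cup(V\times X)\cup(X\times V)$. For nonempty $\mathcal H\in\sigma(\mo(X))$,
\[\{x:W'[x]\in\mathcal H\}=V\cup\{x:W[x]\cup V\in\mathcal H\},\]
so $W'$ is $S$-open. Since $\{z:(z,z)\in W'\}=V\notin\Phi$, the open set $\{x:W'[x]\in\Phi\}$ is not in $\Phi$. It contains $V$, so it equals $V$. Thus $W[x]\cup V\notin\Phi$ for $x\in A$, and $W[x]\subseteq V$ by maximality. Hence $W$ misses $A\times A$, which proves the claim.

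By (1), $A=\da a$ for some $a$. Each member of $\Phi$ meets $A$, so $a\in K\setminus U$. This shows that $\Phi$ consists of all open sets containing $K$. As $\Phi$ is Scott open and $\emptyset\notin\Phi$, we get $K\in\mk(X)$.

(2) $\Rightarrow$ (1): Let $A\in\ir_\Delta(X)$ and $\Phi=\{U\in\mo(X):U\cap A\ne\emptyset\}$. Then $\Phi\in\mathsf O_W$ iff $W$ meets $A\times A$, so $\Phi$ is a $\Delta$-filter. Write $\Phi=N(K)$. Since $X\setminus A\notin\Phi$, there is $a\in K\cap A$. Every open set meeting $A$ contains $a$, so $A=\da a$.
\end{proof}

\begin{corollary}\label{wf}
Every sober space is $\Delta$-sober, and every $\Delta$-sober space is well-filtered.
\end{corollary}
\begin{proof}
The first assertion holds because $\ir_\Delta(X)\subseteq\ir_c(X)$. Let $X$ be $\Delta$-sober and $\mathcal K\subseteq\mk(X)$ filtered. Then $\Phi=\bigcup_{K\in\mathcal K}N(K)$ is a $\Delta$-filter with $\bigcap\Phi=\bigcap\mathcal K$. By Theorem \ref{HM}, every open set containing $\bigcap\mathcal K$ lies in $\Phi$.
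\end{proof}

So Theorem \ref{lawson} contains the theorem of Xi and Lawson, and Theorem \ref{HM} describes the compact saturated sets of every complete lattice in terms of its open sets. For first countable spaces and for core compact spaces, the three properties in Corollary \ref{wf} coincide \cite{XSXZ,LWX}. In general they are distinct, as Section \ref{examples} shows.

Sobriety is not preserved by products of dcpos \cite{MXJLZ}. He \cite{He} proved that well-filteredness is, and we borrow his argument of replacing one coordinate at a time.

\begin{proposition}
If each $\Sigma P_i$ is $\Delta$-sober and $P=\prod_iP_i$, then $\Sigma P$ is $\Delta$-sober.
\end{proposition}
\begin{proof}
Let $A\in\ir_\Delta(\Sigma P)$. By Lemma \ref{image}, $\cl\,p_i(A)=\da u_i$ for some $u_i\in P_i$. Write $a[i,t]$ for $a$ with its $i$th coordinate replaced by $t$. The set $\{(a,b):a[i,b_i]\in A\}$ is Scott closed and contains $\Delta_A$, so it contains $A\times A$. Hence, for $a\in A$, the Scott closed set $\{t:a[i,t]\in A\}$ contains $p_i(A)$, and so contains $u_i$. Fix $a\in A$. Replacing finitely many coordinates $a_i$ by $u_i$ gives a directed subset of $A$ with join $u=(u_i)_i$. Therefore $A=\da u$.
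\end{proof}

The reflection can be constructed directly, on the pattern of \cite[Section 6]{XSXZ}. Let $X^\Delta$ be the set $\ir_\Delta(X)$ with the open sets $\Diamond U=\{A:A\cap U\neq\emptyset\}$ for $U\in\mo(X)$, and let $\eta_X(x)=\da x$. Then $\Diamond:\mo(X)\to\mo(X^\Delta)$ is an isomorphism, and the closed sets of $X^\Delta$ are the sets $\Box C=\{A:A\subseteq C\}$ with $C$ closed in $X$.

\begin{theorem}
For every $T_0$ space $X$, the pair $\langle X^\Delta,\eta_X\rangle$ is the $\Delta$-sober reflection of $X$.
\end{theorem}
\begin{proof}
Let $f:X\to Y$ be continuous with $Y$ $\Delta$-sober. By Lemma \ref{image}, we can define $f^*(A)$ to be the generic point of $\cl f(A)$. Then $f^*\circ\eta_X=f$ and $(f^*)^{-1}(V)=\Diamond f^{-1}(V)$ for open $V$. Every continuous extension of $f$ satisfies the last equation, so $f^*$ is the only one.

It remains to show that $X^\Delta$ is $\Delta$-sober. Let $\Box C$ be $\Delta$-irreducible, and let $W$ be an $S$-open relation on $X$ that misses $\Delta_C$. By Theorem \ref{lawson}, $\Sigma\mo(X)$ is $\Delta$-sober. So $x\mapsto W[x]$ extends to the continuous mapping $A\mapsto\bigcup_{x\in A}W[x]$ on $X^\Delta$. Composing with $\Diamond$, we see that $W^*=\{(A,B):W\cap(A\times B)\neq\emptyset\}$ is $S$-open on $X^\Delta$. It misses the diagonal of $\Box C$, because each $A\in\Box C$ is $\Delta$-irreducible. Hence it misses $\Box C\times\Box C$, and so $W$ misses $C\times C$. Thus $C\in\ir_\Delta(X)$, and $C$ is the generic point of $\Box C$.
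\end{proof}

\section{Retracts of complete Boolean algebras}

In this section, we determine the Scott retracts of complete Boolean algebras. For an infinite cardinal $\kappa$, let $\mb_\kappa=\RO(\kappa^\omega)$ be the algebra of regular open subsets of the countable power of the discrete space $\kappa$. For a finite sequence $s\in\kappa^{<\omega}$, let $[s]\in\mb_\kappa$ be the set of its infinite extensions. Every element of $\mb_\kappa$ is the join of the sets $[s]$ below it. The algebras $\mb_\omega$ and $\RO(\mathbb R)$ are isomorphic, since both are complete and atomless and have a countable dense subset.

Two earlier ideas enter the proof below. Bezhanishvili and Holliday \cite{BH} prove Funayama's theorem by passing to the regular open algebra of a poset of pairs of lattice elements. We pair an element with a Scott open set instead, in order to preserve directed joins and all meets. Enumerating the pairs along a tree is the usual way to prove Kripke's embedding theorem \cite{Kripke}.

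\begin{theorem}\label{retract}
For a dcpo $L$ and an infinite cardinal $\kappa$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Sigma L$ is a retract of $\Sigma\mb_\kappa$.
\item $L$ is a meet-continuous lattice with a join-dense subset of cardinality at most $\kappa$, and each $\ua x$ is an intersection of at most $\kappa$ Scott open sets.
\item $L$ is a complete lattice, and there is an injective mapping $h:L\to\mb_\kappa$ that preserves directed joins and all meets.
\end{enumerate}
\end{theorem}
\begin{proof}
(3) $\Rightarrow$ (1): The left adjoint $r$ of $h$ preserves all joins, and $r\circ h=id_L$.

(1) $\Rightarrow$ (2): Let $e:L\to\mb_\kappa$ and $r:\mb_\kappa\to L$ be Scott continuous with $r\circ e=id_L$. Each $S\subseteq L$ has the join $r(\bigvee e(S))$. For directed $D\subseteq L$,
\[x\wedge\bigvee D\le r\Big(e(x)\wedge\bigvee e(D)\Big)=\bigvee_{d\in D}r(e(x)\wedge e(d))\le\bigvee_{d\in D}(x\wedge d),\]
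so $L$ is meet-continuous. The images under $r$ of the finite joins of sets $[s]$ form a join-dense subset. Finally, $\ua x=e^{-1}(\ua e(x))$, and $\ua e(x)$ is the intersection of the Scott open sets $\{c:c\wedge[s]\neq0\}$ with $[s]\le e(x)$.

(2) $\Rightarrow$ (3): Choose a join-dense set $Q$ with $|Q|\le\kappa$ that contains $0$ and $1$ and is closed under finite joins. Choose $\mathcal U\subseteq\sigma(L)$ with $|\mathcal U|\le\kappa$ that contains $L$, is closed under finite intersections, and satisfies $\ua a=\bigcap\{U\in\mathcal U:a\in U\}$ for all $a\in Q$.

We label each $s\in\kappa^{<\omega}$ by a pair $(a_s,U_s)\in Q\times\mathcal U$ with $a_s\in U_s$. The empty sequence gets $(1,L)$. The labels of the immediate successors of $s$ enumerate, possibly with repetitions, all $(a,U)\in Q\times\mathcal U$ such that
\[a\le a_s\quad\mbox{and}\quad a\in U\subseteq U_s.\]
Define $h(x)=\bigvee\{[s]:a_s\le x\}$.

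{Claim 1:} $[s]\le h(x)$ iff $a_s\le x$.

Suppose that $a_s\not\le x$. Choose $U\in\mathcal U$ with $a_s\in U$ and $x\notin U$, and a successor $t$ of $s$ labelled $(a_s,U_s\cap U)$. Every extension $t'$ of $t$ has $a_{t'}\in U$, and hence $a_{t'}\not\le x$. So no $s'$ with $a_{s'}\le x$ has a common extension with $t$. Therefore $[t]\wedge h(x)=0$, and $[s]\not\le h(x)$. The converse is the definition of $h$.

{Claim 2:} $h$ is injective and preserves all meets.

By Claim 1, $h(\bigwedge S)$ and $\bigwedge h(S)$ lie above the same sets $[s]$, so they are equal. Every $a\in Q$ occurs as some $a_s$. Hence $h(x)$ determines $Q\cap\da x$, whose join is $x$.

{Claim 3:} $h$ preserves directed joins.

Let $D$ be directed and $a_s\le\bigvee D$, and let $t$ extend $s$. The set $Q\cap\da a_t\cap\da D$ is directed. By meet-continuity its join is $\bigvee_{d\in D}(a_t\wedge d)=a_t$, which lies in $U_t$. So it contains some $a\in U_t$, say with $a\le d\in D$. A successor $t'$ of $t$ labelled $(a,U_t)$ satisfies $[t']\le h(d)$. As $t$ was arbitrary, $[s]\le\bigvee h(D)$. Thus $h(\bigvee D)\le\bigvee h(D)$, and the other inequality holds by monotonicity.
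\end{proof}

\begin{corollary}\label{mc}
For a dcpo $L$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $L$ is a meet-continuous lattice.
\item $\Sigma L$ is a retract of $\Sigma\mb_\kappa$ for some $\kappa$.
\item $\Sigma L$ is a retract of the Scott space of a complete Boolean algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) $\Rightarrow$ (2), take $\kappa\ge|L|$ and note that $\ua x=\bigcap\{L\setminus\da y:x\not\le y\}$. The implication (2) $\Rightarrow$ (3) is trivial. The proof of completeness and meet-continuity in Theorem \ref{retract} works for any complete Boolean algebra, and gives (3) $\Rightarrow$ (1).
\end{proof}

\begin{corollary}
The Scott retracts of $\RO(\mathbb R)$ are exactly the meet-continuous lattices that have a countable join-dense subset and in which every principal filter is a $G_\delta$ set of the Scott topology.
\end{corollary}

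By Corollary \ref{mc}, a topological property that passes to retracts holds for all complete Boolean algebras iff it holds for all meet-continuous lattices. For example, the non-sober frame of \cite{XXZ} already yields a non-sober complete Boolean algebra.

\section{$b$-closed subspaces of complete lattices}

In this section, we prove the converse of Theorem \ref{lawson}. Following \cite{ELS}, a space $X$ is \emph{core compactly generated} if a set $U\subseteq X$ is open whenever $p^{-1}(U)$ is open for every continuous mapping $p$ from a core compact space to $X$. Core compact spaces, sequential spaces and $k$-spaces are core compactly generated. So is the Scott space of any dcpo $P$, being a quotient of the Scott space of the algebraic dcpo of ideals of $P$.

We use the double power mapping $\nu_X:X\to\sigma(\mo(X))$, $x\mapsto N(x)$. The first lemma reflects the Cartesian closedness established in \cite{ELS}; we include a direct proof.

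\begin{lemma}\label{nu}
If $X$ is a core compactly generated $T_0$ space, then $\nu_X:X\to\Sigma\sigma(\mo(X))$ is a topological embedding.
\end{lemma}
\begin{proof}
Let $Z$ be core compact and $z\in Z$. For $V\in N(z)$, the set $\Phi_V=\{U\in\mo(Z):V\ll U\}$ is Scott open, and $\Phi_V\subseteq N(z')$ for all $z'\in V$. The sets $\Phi_V$ are directed with union $N(z)$. So a Scott open set containing $N(z)$ contains some $\Phi_V$, and hence contains $N(z')$ for all $z'\in V$. Thus $\nu_Z$ is continuous.

If $p:Z\to X$ is continuous, then $\nu_X\circ p=p_*\circ\nu_Z$, where $p_*(\Phi)=\{U:p^{-1}(U)\in\Phi\}$ preserves unions. So all mappings $\nu_X\circ p$ are continuous, and therefore $\nu_X$ is. Each $U\in\mo(X)$ is the inverse image of the Scott open set $\{\Phi:U\in\Phi\}$, so $\nu_X$ is an embedding.
\end{proof}

\begin{lemma}\label{nub}
If $X$ is core compactly generated and $\Delta$-sober, then $\nu_X(X)$ is $b$-closed in $\Sigma\sigma(\mo(X))$.
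\end{lemma}
\begin{proof}
Suppose that $\Phi\in\cl(\nu_X(X)\cap\da\Phi)$. The set $A=\{x:N(x)\subseteq\Phi\}$ is closed and nonempty, and $\cl\,\nu_X(A)=\da\Phi$. We show that $A$ is $\Delta$-irreducible.

Let $W$ be $S$-open and $(x,y)\in W\cap(A\times A)$. Then $W[x]\in N(y)\subseteq\Phi$. So the open set $\{x':W[x']\in\Phi\}$ belongs to $N(x)\subseteq\Phi$, that is, $\Phi\in\mathsf O_W$. By Lemma \ref{OW}, there is $z\in A$ with $N(z)\in\mathsf O_W$, and this means that $(z,z)\in W$.

Hence $A=\da a$ for some $a\in X$, and $\Phi=N(a)$.
\end{proof}

\begin{theorem}\label{main}
For a core compactly generated $T_0$ space $X$, the following conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $X$ is $\Delta$-sober.
\item $X$ is a $b$-closed subspace of the Scott space of a spatial frame.
\item $X$ is a $b$-closed subspace of $\Sigma\mb_\kappa$ for some $\kappa$.
\item $X$ is a $b$-closed subspace of the Scott space of a complete lattice.
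\item $X$ is a $b$-closed subspace of the Scott space of a Lawson compact dcpo.
\item $X$ is a $b$-closed subspace of a product of Scott spaces of Lawson compact dcpos.
\end{enumerate}
For an arbitrary $T_0$ space, {\rm (2)--(5)} are equivalent, and {\rm (5) $\Rightarrow$ (6) $\Rightarrow$ (1)}.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): By Lemma \ref{nu} and Lemma \ref{nub}. This is the only step that uses the hypothesis on $X$.

(2) $\Rightarrow$ (3): By Corollary \ref{mc} and Lemma \ref{bclosed}.

(3) $\Rightarrow$ (4) $\Rightarrow$ (5) $\Rightarrow$ (6): Trivial.

(6) $\Rightarrow$ (1): By Theorem \ref{lawson} and Lemma \ref{image}(3).

Finally, let $X$ be arbitrary and $b$-closed in $\Sigma P$ with $P$ Lawson compact. Then $\Sigma P$ is core compactly generated and $\Delta$-sober, so it satisfies (2). By Lemma \ref{bclosed}(1), so does $X$.
\end{proof}

\begin{corollary}\label{hull}
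The classes of Lawson compact dcpos, complete lattices, spatial frames and complete Boolean algebras have the same reflective hull $\mathbf H$. All members of $\mathbf H$ are $\Delta$-sober, and $\mathbf H$ contains every core compactly generated $\Delta$-sober space.
\end{corollary}

In particular, a dcpo $P$ is a $b$-closed subspace of a complete lattice, both with their Scott topologies, iff every nonempty Scott closed $A\subseteq P$ whose diagonal is dense in $\Sigma(A\times A)$ has a greatest element.

For a complete lattice we can bound $\kappa$. The open set lattice of the lower topology, which appears in the proof, is also used in \cite{HDW}.

\begin{theorem}\label{size}
If $L$ is a complete lattice and $|L|\le\kappa$ with $\kappa$ infinite, then $\Sigma L$ is a $b$-closed subspace of $\Sigma\mb_\kappa$. In particular, the Scott space of every countable complete lattice is a $b$-closed subspace of $\Sigma\RO(\mathbb R)$.
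\end{theorem}
\begin{proof}
Let $Y=(L,\omega(L))$ and define $g:L\to\mo(Y)$ by $g(x)=L\setminus\ua x$. This mapping is injective and preserves all joins. A Scott closed set $C\subseteq L$ is Lawson compact, hence compact in $Y$, and $g^{-1}(N(C))=L\setminus C$. So $g$ embeds $\Sigma L$ in $\Sigma\mo(Y)$. Its image is closed under joins, and therefore is $b$-closed.

The frame $\mo(Y)$ has a base of cardinality at most $\kappa$, and $\ua V=\bigcap_{y\in V}N(y)$ for $V\in\mo(Y)$. By Theorem \ref{retract}, $\Sigma\mo(Y)$ is a retract of $\Sigma\mb_\kappa$. Now apply Lemma \ref{bclosed}.
\end{proof}

Sobriety passes to $b$-closed subspaces. So Theorem \ref{size} and the countable lattice of \cite{MXLZ} give another proof that $\Sigma\RO(\mathbb R)$ is not sober \cite{XSZ}.

\section{Sober, $\Delta$-sober and well-filtered spaces}\label{examples}

In this section, we separate the classes considered above. Three examples are built on one scheme. Start with a two-point set $X_0$. Obtain $X_{n+1}$ from $X_n$ by adding a new set $T_{ab}$, called a \emph{block}, for each ordered pair $(a,b)$ of distinct points of $X_n$ that has no block yet. Let $X=\bigcup_nX_n$. The blocks are pairwise disjoint, and $a,b\notin T_{ab}$.

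On each block we prescribe some free filters and limits for them, and give $X$ the finest topology in which they so converge. Thus $E\subseteq X$ is closed iff it contains $x$ whenever it meets every member of a filter with prescribed limit $x$. Finite sets are closed, so $X$ is a $T_1$ space and has no generic point. For an infinite set $M$, we write $M\to x$ to prescribe the limit $x$ for the cofinite filter of $M$. If all prescriptions have this form, then $X$ is sequential.

\begin{example}\label{exA}
\emph{A countable sequential space that is well-filtered but not $\Delta$-sober.} Let each $T_{ab}$ be countably infinite, and prescribe $T_{ab}\to a$ and $T_{ab}\to b$. If $(t_n)$ enumerates $T_{ab}$, then $(t_n,t_n)\to(a,b)$. By Proposition \ref{Sopen}(1), $X$ is $\Delta$-irreducible, so it is not $\Delta$-sober.

Any set with at most one point in each block is closed. So a compact set meets only finitely many blocks. Let $\mathcal K\subseteq\mk(X)$ be filtered, and let the closed set $F$ meet all its members. It suffices to find a finite subset of $F$ that meets all members of $\mathcal K$. If some $K\cap F$ is finite, it will do. Otherwise, by filteredness, there is a block $T_{ab}$ such that $K\cap F\cap T_{ab}$ is infinite for all $K\in\mathcal K$. Then $a,b\in F$. The sets $\{a,b\}\cup(T_{ab}\setminus G)$ with $G$ finite are closed and filtered, and they meet each $K\in\mathcal K$. By compactness, each $K$ meets $\{a,b\}$. Thus $X$ is well-filtered.
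\end{example}

There are also Scott spaces of this kind. Xu and Ji \cite{XuJi} constructed a well-filtered non-sober dcpo $P$ with $\Sigma(P\times P)=\Sigma P\times\Sigma P$. By Proposition \ref{Sopen}(4), it is not $\Delta$-sober. Neither it nor Example \ref{exA} lies in $\mathbf H$.

The next example is an irreducible space with unique sequential limits, a phenomenon studied by van Douwen \cite{vD}.

\begin{example}\label{exB}
\emph{Sequential $\Delta$-sober spaces that are not sober.} Fix an infinite cardinal $\mu$. Let $T_{ab}$ consist of points $m_k$ and disjoint sets $S_k$ of cardinality $\mu$, for $k<\omega$. Prescribe:
\begin{enumerate}[\rm (i)]
\item $S_k\to m_k$ for each $k$;
\item $M\to a$ for each infinite $M\subseteq\bigcup_kS_k$ with at most one point in each $S_k$;
\item $\{m_k:k<\omega\}\to b$.
\end{enumerate}
By (ii), a neighborhood of $a$ contains almost all $S_k$. By (i) and (iii), an open neighborhood of $b$ meets almost all $S_k$. So $X$ is irreducible, and hence not sober.

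We show that $W=\{(x,y):x\neq y\}$ is $S$-open. Let $\mathcal H\in\sigma(\mo(X))$ and $U=\{x:X\setminus\{x\}\in\mathcal H\}$. Suppose that $M\to x$ is prescribed and $x\in U$. The sets $F_G=\{x\}\cup(M\setminus G)$ with $G$ finite are closed and filtered, with intersection $\{x\}$. So $X\setminus F_G\in\mathcal H$ for some $G$, and then $M\setminus G\subseteq U$. Thus $U$ is open. The relation $W$ shows that no closed set with two points is $\Delta$-irreducible. Hence $X$ is $\Delta$-sober, and $X\in\mathbf H$ by Corollary \ref{hull}.

Now let $L$ be a complete lattice with $|L|<\mu$, and let $f:X\to\Sigma L$ be continuous. Fix a block $T_{ab}$. The mapping $f$ takes some value $c_k$ infinitely often on $S_k$. Then $f(m_k)\le c_k$ by (i). So $c_k\to f(a)$ by (ii), and $c_k\to f(b)$ by (iii). By Proposition \ref{Sopen}(1) and Lemma \ref{image}(1), $\cl f(X)$ is $\Delta$-irreducible, and it is principal by Theorem \ref{lawson}. By Corollary \ref{test}, $X$ is not in the hull of the complete lattices of cardinality less than $\mu$.
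\end{example}

\begin{example}\label{exC}
\emph{A countable $\Delta$-sober space outside $\mathbf H$.} Use the blocks of Example \ref{exB} with $\mu=\omega$. Keep (i) and (ii), and replace (iii) by:
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item the filter of sets that contain a cofinite part of $S_k$ for almost all $k$ converges to $b$;
\item a fixed free ultrafilter on $\{m_k:k<\omega\}$ converges to $a$.
\end{enumerate}
As before, $X$ is irreducible.

To see that $X$ is $\Delta$-sober, let $\mathcal H\in\sigma(\mo(X))$ and $E=\{x:X\setminus\{x\}\notin\mathcal H\}$. We must show that $E$ is closed. It respects (i) and (ii) by the argument of Example \ref{exB}. If $E$ meets every member of the filter in (iv), then $E\cap S_k$ is infinite for infinitely many $k$, so $E$ contains infinitely many $m_k$. The latter also holds if $E$ meets every member of the filter in (v). In both cases, choose an infinite set $M$ of points $m_k\in E$ that is not in the ultrafilter. All subsets of $M$ are closed. The open sets $X\setminus(M\setminus G)$ with $G$ finite are directed with union $X$, and none is in $\mathcal H$. So $\mathcal H=\emptyset$ and $E=X$.

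Now let $L$ be any complete lattice, $f:X\to\Sigma L$ continuous and $C=\cl f(X)$. For $c\in L$, the set $C_c=\{u:u\vee c\in C\}$ is Scott closed, and it shrinks as $c$ grows. For an ultrafilter $\mathcal V$ on $X$, put $\ell(\mathcal V)=\bigvee_{E\in\mathcal V}\bigwedge f(E)$.

{Claim 1:} If $\mathcal V$ converges to $x$, then $\ell(\mathcal V)\in C_{f(x)}$.

For $E\in\mathcal V$ and $c=\bigwedge f(E)$, we have $f(E)\subseteq C_c$. Since $x\in\cl E$, we get $f(x)\in C_c$, that is, $c\in C_{f(x)}$. Now take the directed join.

{Claim 2:} Let $E\subseteq X$, and let the Scott closed set $Z$ contain $\ell(\mathcal V)$ for all free ultrafilters $\mathcal V\ni E$. Then $f(\cl E)\subseteq\da f(E)\cup Z$.

It suffices to show that $\da f(E)\cup Z$ is Scott closed. A directed subset $D$ of it lies in $Z$ or in $\da f(E)$. In the second case, some ultrafilter $\mathcal V$ contains all sets $\{x\in E:d\le f(x)\}$ with $d\in D$, and $\bigvee D\le\ell(\mathcal V)$. The element $\ell(\mathcal V)$ lies in $f(E)$ or in $Z$, according as $\mathcal V$ is principal or free.

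{Claim 3:} $f(a)\vee f(b)\in C$ for all $a,b\in X$.

Suppose not, and consider the block $T_{ab}$. The open set $X\setminus f^{-1}(C_{f(b)})$ contains $a$, so it contains $S_k$ for all $k\ge k_0$, say. In particular, $f(b)\notin\da f(S_k)$ for $k\ge k_0$. Let $I$ be an infinite set of integers $k\ge k_0$, and put
\[c_I=\bigwedge_{k\in I}f(m_k),\qquad E=\bigcup_{k\in I}S_k.\]
A free ultrafilter containing $E$ converges to some $m_k$ with $k\in I$, or else to $a$. By Claim 1, Claim 2 applies with $Z=C_{c_I}\cup C_{f(a)}$. Since $b\in\cl E$ by (iv), we get $f(b)\in C_{c_I}$, that is, $c_I\in C_{f(b)}$.

It follows that $\ell(\mathcal V)\in C_{f(b)}$ for every free ultrafilter $\mathcal V$ on the points $m_k$. It also follows that $f(a)\le f(m_k)$ for only finitely many $k$, since $f(a)\notin C_{f(b)}$. Let $M$ be the set of the remaining $m_k$. By (v), $a\in\cl M$. So Claim 2 gives $f(a)\in\da f(M)\cup C_{f(b)}$, a contradiction.

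By Claim 3, $C\subseteq C_{f(a)}$ for all $a$. Hence $f(X)\subseteq C_u$, and so $C\subseteq C_u$, for all $u\in C$. Thus $C$ is directed, and therefore principal. By Corollary \ref{test}, $X\notin\mathbf H$.
\end{example}

Write $\mathbf{Sob}$, $\mathbf{Top}_\Delta$ and $\mathbf{Top}_w$ for the classes of sober, $\Delta$-sober and well-filtered spaces. By Corollaries \ref{wf} and \ref{hull} and the three examples, we have the following result.

\begin{theorem}
$\mathbf{Sob}\subsetneq\mathbf H\subsetneq\mathbf{Top}_\Delta\subsetneq\mathbf{Top}_w$, and each inclusion is witnessed to be proper by a countable $T_1$ space. The class $\mathbf H$ is not the reflective hull of any set of complete lattices.
\end{theorem}

\begin{question}
Is there an internal description of the members of $\mathbf H$ that are not core compactly generated?
\end{question}

\section{$b$-closed subspaces of dcpos}

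In this section, we show that nothing like Theorem \ref{lawson} holds for arbitrary dcpos, or for well-filtered ones. For $T_1$ spaces, dcpo models that preserve sobriety and well-filteredness are due to Xi and Zhao (see \cite{XZ}). The next theorem gives such a representation for every $d$-space.

\begin{theorem}\label{dcpo}
Every $d$-space $X$ is an upper set, and hence a $b$-closed subspace, of the Scott space of a dcpo $P$ with the following properties:
\begin{enumerate}[\rm (1)]
\item The non-principal irreducible closed sets of $\Sigma P$ are the closures of those of $X$.
\item If $X$ is well-filtered, then so is $\Sigma P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be the set of pairs $(x,\mathcal F)$, where $x\in X$ and $\mathcal F\subseteq N(x)$ is a filter of $\mo(X)$. Identify $x$ with $(x,N(x))$, and let $F_x=\{(x,\mathcal F):\mathcal F\neq N(x)\}$. For $p=(x,\mathcal F)$, put $N(p)=\mathcal F$. Define
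\[p\le q\quad\mbox{iff}\quad N(p)\subseteq N(q),\mbox{ and either }q\in X\mbox{ or }p,q\in F_x\mbox{ for some }x.\]
This is a partial order extending that of $X$. The set $X$ is an upper set, and each $F_x$ is a lower set contained in $\da x$.

Let $D\subseteq P$ be directed. If $D$ meets $X$, then its join is the join of $D\cap X$ in $X$. Otherwise $D$ lies in one $F_x$, and its join is $(x,\bigcup_{d\in D}N(d))$. In both cases $N(\bigvee D)=\bigcup_{d\in D}N(d)$; in the first case this holds because $X$ is a $d$-space. So $P$ is a dcpo, and for $U\in\mo(X)$ the set $\widehat U=\{p:U\in N(p)\}$ is Scott open with $\widehat U\cap X=U$.

Let $\langle U\rangle$ be the filter generated by $U$. Then
\begin{equation}\label{approx}
(x,\mathcal F)=\bigvee_{U\in\mathcal F}(x,\langle U\rangle)\quad\mbox{and}\quad(x,\langle U\rangle)\le y\ \mbox{ for all }y\in U,
\end{equation}
where the join is directed. By \eqref{approx}, a Scott open set containing $x\in X$ contains some $U\in N(x)$. Thus $X$ is a subspace of $\Sigma P$.

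{Claim:} If $A\in\ir_c(\Sigma P)$ and $A=\cl(A\cap F_x)$, then $A$ is principal.

If $x\in A$, then $A=\da x$. Otherwise $A\cap F_x$ is Scott closed, so $A\subseteq F_x$. By irreducibility, $\mathcal F=\{U:\widehat U\cap A\ne\emptyset\}$ is a filter. It is contained in $N(x)$, and $(x,\langle U\rangle)\in A$ for $U\in\mathcal F$. By \eqref{approx}, $(x,\mathcal F)$ is the greatest element of $A$.

(1): Let $A\in\ir_c(\Sigma P)$ be non-principal, and put $B=A\cap X$. Suppose that there is $p\in A\setminus\cl B$, say $p\in F_x$. The set $A'=\cl B\cup\bigcup_{y\ne x}(A\cap F_y)$ is Scott closed. Indeed, a directed subset of it lies in $\cl B$ or in one $A\cap F_y$, and in the second case its join is in $A\cap(F_y\cup\{y\})$. Since $A=A'\cup\cl(A\cap F_x)$ and $p\notin A'$, we get $A=\cl(A\cap F_x)$, contrary to the Claim. So $A=\cl B$, and $B$ is irreducible and non-principal. The converse follows from Lemma \ref{bclosed}(3).

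(2): A compact set $K\subseteq P$ meets only finitely many $F_x$. For if $p_n\in K\cap F_{x_n}$ with distinct $x_n$, then the Scott closed sets $\bigcup_{n\ge m}\da p_n$ decrease, meet $K$ and have empty intersection.

Let $\mathcal K\subseteq\mk(\Sigma P)$ be filtered. By Lemma \ref{rudin}, it suffices to show that a minimal closed set $A$ meeting all members of $\mathcal K$ meets $\bigcap\mathcal K$. This is clear if $A$ is principal, so suppose it is not. By the Claim and minimality, each $A\cap F_x$ misses some member of $\mathcal K$. By filteredness and the previous paragraph, there is $K_0\in\mathcal K$ with $K_0\cap A\subseteq X$. The sets $\ua(K\cap A)$, for $K\in\mathcal K$ with $K\subseteq K_0$, form a filtered family in $\mk(X)$ and meet the closed subset $A\cap X$ of $X$. Since $X$ is well-filtered, their intersection meets $A$. It is contained in $\bigcap\mathcal K$.
\end{proof}

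Both $d$-spaces and well-filtered spaces are closed under products and $b$-closed subspaces, since they form reflective classes (see \cite{XSXZ,SXZ}). So Theorem \ref{dcpo} has the following consequence.

\begin{corollary}
A $T_0$ space is a $d$-space iff it is a $b$-closed subspace of the Scott space of a dcpo. It is well-filtered iff it is a $b$-closed subspace of a well-filtered Scott space of a dcpo. These two classes are the reflective hulls of all dcpos and of the well-filtered dcpos, respectively.
\end{corollary}

\end{document}
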